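\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bv}{\bm v}
\newcommand{\one}{\bm 1}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Craig lattices which are extreme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is called {\it extreme} if its packing density is a local maximum. For an odd prime $p$ and a positive integer $r\le \frac{p-1}2$, let $A_{p-1}^{(r)}$ be the Craig lattice of rank $p-1$. We prove that $A_{p-1}^{(r)}$ is extreme whenever $p\equiv\pm1 \Mod{2r}$ and $p\ge 4r-1$. This gives explicit extreme lattices with Hermite invariant $(1+o(1))\frac{n}{e\log n}$ in infinitely many ranks $n$. We also prove, without any congruence condition, that $A_{p-1}^{(r)}$ is extreme whenever $p\ge r^{6r}$. Hence, for each $r$, all but finitely many of the lattices $A_{p-1}^{(r)}$ are extreme.
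\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a $\z$-lattice of rank $n$ with a positive definite quadratic map $Q$. We write $dL$ for the determinant of its Gram matrix and $\min(L)$ for the least value of $Q$ on the nonzero vectors of $L$. The vectors attaining this value are the {\it minimal vectors} of $L$. The density of the sphere packing given by $L$ is an increasing function of the {\it Hermite invariant}
$$
\gamma(L)=\frac{\min(L)}{(dL)^{1/n}},
$$
and $L$ is called {\it extreme} if $\gamma$ has a local maximum at $L$. The lattice $L$ is {\it perfect} if no nonzero quadratic form on $\mathbb RL$ vanishes at all minimal vectors. It is {\it eutactic} if $Q$ is a combination, with positive coefficients, of the forms $B(\bx,\cdot)^2$, where $B$ is the bilinear map of $Q$ and $\bx$ runs over the minimal vectors. By Voronoi's theorem, a lattice is extreme if and only if it is perfect and eutactic (see Chapter 3 of \cite{ma}).

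In 1978, Craig \cite{cr} used cyclotomic fields to construct extreme forms. The lattices $A_{p-1}^{(r)}$ which bear his name correspond to the powers $(1-\zeta)^r$ of the ramified prime ideal of $\z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. They satisfy
$$
d\big(A_{p-1}^{(r)}\big)=p^{2r-1}\quad\text{and}\quad \min\big(A_{p-1}^{(r)}\big)\ge 2r,
$$
and for $r$ close to $\frac p{2\log p}$ they are among the standard examples of dense lattices of large rank (see Section 6 of Chapter 8 in \cite{cs}). All of them are eutactic, because their isometry groups act irreducibly. Thus the remaining problem is the following:
\vskip 0.3cm
{\it which Craig lattices are perfect, and hence extreme?}
\vskip 0.3cm
\noindent For $r=1$ one gets the root lattice $A_{p-1}$, and for $r=2$ and $p\ge7$ one gets Barnes' lattice $P_{p-1}$. Both are known to be extreme (see Chapters 4 and 5 of \cite{ma}). Bachoc and Batut \cite{bb} examined Craig lattices of small rank by computer. Bacher \cite{ba}, in his study of perfect lattices defined by finite abelian groups, counted and estimated their minimal vectors for small $r$. Recently, modifications of Craig lattices were used in \cite{bhls} and \cite{lk} to construct lattices with large kissing numbers, but those constructions do not address the above question. To the best of our knowledge, perfection had not been established for infinitely many $p$ for any $r\ge4$, nor along any sequence in which $r$ tends to infinity.

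Our main result is that $A_{p-1}^{(r)}$ is extreme in each of the two cases
\begin{equation}\label{case1}
p\equiv\pm1\Mod{2r}\quad\text{and}\quad p\ge4r-1,
\end{equation}
and
\begin{equation}\label{case2}
p\ge r^{6r}.
\end{equation}
The second case answers the question for each fixed $r$, apart from finitely many primes. In the first case, $r$ may be as large as $\frac{p+1}4$, and the inequality cannot be weakened. It follows from the first case that there are infinitely many extreme Craig lattices $L$ with
$$
\gamma(L)=(1+o(1))\frac n{e\log n},\qquad n=\text{rank}(L).
$$
For comparison, the Barnes--Wall lattices, which form the classical family of extreme lattices with growing Hermite invariant, have $\gamma=\sqrt{n/2}$, and every lattice of rank $n$ has $\gamma=O(n)$. We do not classify the pairs $(p,r)$ which satisfy neither \eqref{case1} nor \eqref{case2}. For such pairs even the minimum is not known in general.

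The proof in case \eqref{case1} does not require a list of all minimal vectors. In Section 3, we use Nakayama's lemma to reduce perfection to the nonvanishing of $\frac{p-1}2$ numbers modulo $p$. In Section 4, we construct minimal vectors from the fibers of Dickson polynomials and evaluate these numbers in closed form. Case \eqref{case2} is treated in Section 5 by counting points over $\f_p$.

Throughout, $p$ is an odd prime and $r$ is an integer with $1\le r\le\frac{p-1}2$. We denote by $\f_q$ the field with $q$ elements and by $\z_p$ the ring of $p$-adic integers. For other terminology on lattices, we follow \cite{cs} and \cite{ma}.

\section{Minimal vectors of Craig lattices}

This section collects the standard properties of Craig lattices that we need. Let $G=\{[a]:a\in\f_p\}$ be the additive group of $\f_p$ written multiplicatively, so that $[a][b]=[a+b]$. We regard the group ring $\z[G]$ as a lattice with orthonormal basis $G$. For a subset $A$ of $\f_p$, we put $\one_A=\sum_{a\in A}[a]$.

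\begin{defn}
Let $I=([1]-[0])\z[G]$ be the ideal of all vectors with coordinate sum zero. The Craig lattice $A_{p-1}^{(r)}$ is the sublattice $I^r$ of $\z[G]$.
\end{defn}

For $\bx=\sum x_a[a]$, we put $\widehat{\bx}=\sum x_a\zeta^a$. The map $\bx\mapsto\widehat\bx$ is a ring homomorphism whose kernel is $\z\one_{\f_p}$. Hence it is injective on $I$, and it maps $I^r$ onto $(1-\zeta)^r\z[\zeta]$. In particular, $[I:I^r]=p^{r-1}$. Since $dI=p$, we have $d(I^r)=p^{2r-1}$.

\begin{lem}\label{basic}
A vector $\bx=\sum x_a[a]\in I$ belongs to $A_{p-1}^{(r)}$ if and only if
\begin{equation}\label{moment}
\sum_{a\in\f_p}x_aa^j=0\ \text{ in $\f_p$}\qquad(1\le j\le r-1).
\end{equation}
Moreover, $\min\big(A_{p-1}^{(r)}\big)\ge2r$. In particular, if $A$ and $A'$ are disjoint $r$-element subsets of $\f_p$ with the same $j$-th power sums for $1\le j\le r-1$, then $\one_A-\one_{A'}$ is a minimal vector.
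\end{lem}

\begin{proof}
An $r$-fold difference annihilates every polynomial of degree less than $r$, so all vectors of $I^r$ satisfy \eqref{moment}. The functions $1,a,\dots,a^{r-1}$ on $\f_p$ are linearly independent, so \eqref{moment} defines a sublattice of index $p^{r-1}$ in $I$. This proves the first assertion.

Let $\bx\in I^r$ be nonzero. Its positive and negative parts are disjoint multisets in $\f_p$ of the same size $s\ge1$, and their first $r-1$ power sums agree. If $s\le r-1$, then Newton's identities show that the two multisets are equal, which is impossible. Therefore $Q(\bx)\ge\sum|x_a|=2s\ge2r$. The last assertion follows, since $Q(\one_A-\one_{A'})=2r$.
\end{proof}

By Lemma \ref{basic}, the affine permutations $[a]\mapsto[ca+b]$, with $c\in\f_p^\times$ and $b\in\f_p$, are isometries of $A_{p-1}^{(r)}$.

\begin{lem}\label{eutactic}
The lattice $A_{p-1}^{(r)}$ is extreme if and only if it is perfect.
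\end{lem}

\begin{proof}
The affine group is doubly transitive on $\f_p$, so it acts irreducibly on $\mathbb RI$. The sum of the forms $B(\bx,\cdot)^2$ over all minimal vectors $\bx$ is invariant under this group, and hence it is a positive multiple of $Q$. Thus the lattice is eutactic, and Voronoi's theorem applies.
\end{proof}

\section{A $p$-adic criterion for perfection}

Let $W$ be the ring of integers of the unramified quadratic extension of $\q_p$. For $u\in\f_{p^2}$, let $\widetilde u\in W$ be its Teichm\"uller lift. The ring $\mathcal O=W[\zeta]$ is totally ramified of degree $p-1$ over $W$. For $c\in\f_p^\times$, let $\sigma_c$ be the automorphism of $\mathcal O$ which fixes $W$ and sends $\zeta$ to $\zeta^c$. We extend the map $\bx\mapsto\widehat\bx$ to a $W$-linear map $W[G]\to\mathcal O$.

Recall that the Artin--Hasse series
$$
E(t)=\exp\left(\sum_{i\ge0}\frac{t^{p^i}}{p^i}\right)=\sum_{i\ge0}\lambda_it^i
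$$
has coefficients in $\z_p$, and that $\lambda_i=\frac1{i!}$ for $i<p$. Since $E(t)=1+t+\cdots$, it gives a bijection from the maximal ideal $\mathfrak m$ of $\z_p[\zeta]$ onto $1+\mathfrak m$. Let $\pi\in\mathfrak m$ be the element with $E(\pi)=\zeta$. Then $\pi$ is a uniformizer of $\mathcal O$. The following lemma is Dwork's splitting of an additive character \cite{dw}. We include the short proof.

\begin{lem}\label{dwork}
For $c\in\f_p$ and $u\in\f_{p^2}$, we have
$$
\zeta^c=E(\pi\widetilde c)\quad\text{and}\quad\zeta^{u+u^p}=E(\pi\widetilde u)E(\pi\widetilde u^{\,p}).
$$
Furthermore, $\sigma_c(\pi)=\widetilde c\,\pi$ for $c\ne0$, and $\pi^{p-1}\in p\z_p^\times$.
\end{lem}

\begin{proof}
The elements $\widetilde c$ and $\tau=\widetilde u+\widetilde u^{\,p}$ lie in $\z_p$. Comparing logarithms, we obtain the formal identities
$$
E(t\widetilde c)=E(t)^{\widetilde c}\quad\text{and}\quad E(t\widetilde u)E(t\widetilde u^{\,p})=E(t)^\tau.
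$$
All these series have integral coefficients, so we may put $t=\pi$. This gives the first assertion. Next, $E(\sigma_c(\pi))=\zeta^c=E(\widetilde c\,\pi)$, and hence $\sigma_c(\pi)=\widetilde c\,\pi$. Therefore $\pi^{p-1}$ is fixed by every $\sigma_c$, and it has the same valuation as $p$.
\end{proof}

By Lemma \ref{dwork}, the submodule of $\pi^{2r}\mathcal O$ fixed by $\sigma_{-1}$ is
\begin{equation}\label{H}
H=\bigoplus_{d=r}^{r+\frac{p-3}2}W\pi^{2d}.
\end{equation}
Let $L=A_{p-1}^{(r)}\otimes W\subset W[G]$, and let $S$ be the module of symmetric tensors in $L\otimes_WL$. Let $M$ be the $W$-submodule of $S$ spanned by the tensors $\bx\otimes\bx$, where $\bx$ runs over the minimal vectors of $A_{p-1}^{(r)}$. Note that $A_{p-1}^{(r)}$ is perfect if and only if $M$ and $S$ have the same rank. We define a surjective $W$-linear map
$$
\Phi:L\otimes_WL\longrightarrow\pi^{2r}\mathcal O,\qquad\Phi(\bx\otimes\by)=\widehat\bx\cdot\sigma_{-1}(\widehat\by).
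$$
Interchanging the two factors corresponds to applying $\sigma_{-1}$. Since $p$ is odd, we have $\Phi(S)=H$.

\begin{thm}\label{criterion}
Suppose that there is a tensor $\bv\in M$ such that all coordinates of $\Phi(\bv)$ with respect to the basis in \eqref{H} are units of $W$. Then $M=S$, and hence $A_{p-1}^{(r)}$ is perfect.
\end{thm}

\begin{proof}
The dilation $[a]\mapsto[ca]$ permutes the minimal vectors, so $\Phi(M)$ is stable under every $\sigma_c$. The characters $c\mapsto\widetilde c^{\,2d}$ occurring in \eqref{H} are pairwise distinct. Hence the operator
$$
\frac1{p-1}\sum_{c\in\f_p^\times}\widetilde c^{\,-2d}\sigma_c
$$
is the projection of $H$ onto $W\pi^{2d}$, and it preserves $\Phi(M)$. Applying these projections to $\Phi(\bv)$, we obtain $\Phi(M)=H$.

Let $G$ act diagonally on $T=L\otimes_WL$. Then $\Phi$ is $G$-invariant, so it factors through $T/IT$. We claim that $\ker\Phi=IT$. Put $\bx_0=([1]-[0])^r$. Since $L=W[G]\bx_0$, the module $T/IT$ is spanned over $W$ by the classes of the $p$ tensors $[a]\bx_0\otimes\bx_0$. Their sum is zero, because $\one_{\f_p}\bx_0=0$. Thus $T/IT$ is generated by $p-1$ elements. It maps onto $\pi^{2r}\mathcal O$, which is free of rank $p-1$ over $W$. This map is therefore an isomorphism, which proves the claim.

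The symmetrization $T\to S$ is a projection commuting with $G$, so $S\cap IT=IS$. Since $\Phi(M)=\Phi(S)$, it follows that
$$
S=M+IS.
$$
Translations permute the minimal vectors, so $M$ is a $W[G]$-submodule of $S$. As $G$ is a $p$-group, the ring $W[G]$ is local, and its maximal ideal contains $I$. Nakayama's lemma now gives $M=S$.
\end{proof}

\begin{rmk}{\rm
The weaker condition that $\Phi(M)$ has finite index in $H$ says that no nonzero $G$-invariant quadratic form vanishes at all minimal vectors. This is perfection relative to $G$ in the sense of Berg\'e, Martinet, and Sigrist \cite{bms}. Theorem \ref{criterion} shows that its integral version at $p$ implies perfection in the usual sense.}
\end{rmk}

\section{Craig lattices with $p\equiv\pm1\Mod{2r}$}

In this section, we assume \eqref{case1}. Put $m=p+1$ if $2r$ divides $p+1$, and $m=p-1$ otherwise. In the latter case, $r\ge2$ and $m\ge4r-2>2r$. Hence, in both cases,
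\begin{equation}\label{m}
2r\mid m\quad\text{and}\quad4r\le m\le p+1.
\end{equation}
Since $2m$ divides $p^2-1$, the sets
$$
U=\{u\in\f_{p^2}:u^m=-1\}\quad\text{and}\quad\Xi=\{\xi\in\f_{p^2}:\xi^{m/r}=-1\}
$$
have $m$ and $m/r$ elements, respectively, and $u\mapsto u^r$ is an $r$-to-one map from $U$ onto $\Xi$. Fix $s\in\f_{p^2}$ with $s^{p-1}=-1$, and let $u\in U$. If $m=p-1$, then both $su$ and $su^{-1}$ lie in $\f_p$. If $m=p+1$, then $(su)^p=su^{-1}$. In either case,
$$
\alpha(u):=s(u+u^{-1})\in\f_p,
$$
and Lemma \ref{dwork} gives
\begin{equation}\label{split}
\zeta^{\alpha(u)}=E(z\widetilde u)E(z\widetilde u^{\,-1}),\qquad\text{where } z=\pi\widetilde s.
\end{equation}
For $\xi\in\Xi$, we define
$$
A_\xi=\{\alpha(u):u\in U,\ u^r=\xi\}.
$$
These sets are fibers of a Dickson polynomial of degree $r$, and their description in terms of $u$ is classical (see \cite{lmt}).

\begin{lem}\label{dickson}
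For any $\xi,\xi'\in\Xi$, the vector $\one_{A_\xi}-\one_{A_{\xi'}}$ is either zero or a minimal vector of $A_{p-1}^{(r)}$. The vector
$$
\by=\sum_{u\in U}\widetilde u^{\,r}[\alpha(u)]
$$
lies in $L$, and $\by\otimes\by\in M$.
\end{lem}

\begin{proof}
We have $\alpha(u)=\alpha(u')$ if and only if $u'=u^{\pm1}$. Since $m/r$ is even, $\pm1\notin\Xi$, so $\xi\ne\xi^{-1}$ for every $\xi\in\Xi$. It follows that $|A_\xi|=r$, that $A_\xi=A_{\xi^{-1}}$, and that $A_\xi\cap A_{\xi'}=\emptyset$ if $\xi'\ne\xi^{\pm1}$. Moreover, $\sum_{u^r=\xi}u^i=0$ for $0<|i|<r$. Hence for $1\le j\le r-1$, the $j$-th power sum of $A_\xi$ is $rs^j$ times the constant term of $(t+t^{-1})^j$, which does not depend on $\xi$. The first assertion now follows from Lemma \ref{basic}.

The elements $\widetilde\xi$ are the roots of $t^{m/r}+1$, so their sum is zero. Therefore $\by=\sum_\xi\widetilde\xi\,\one_{A_\xi}$ lies in $L$, and
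$$
\by\otimes\by=-\frac12\sum_{\xi,\xi'\in\Xi}\widetilde\xi\,\widetilde{\xi'}\,\big(\one_{A_\xi}-\one_{A_{\xi'}}\big)\otimes\big(\one_{A_\xi}-\one_{A_{\xi'}}\big)
$$
belongs to $M$.
\end{proof}

\begin{thm}\label{main1}
If $p\equiv\pm1\Mod{2r}$ and $p\ge4r-1$, then $A_{p-1}^{(r)}$ is an extreme lattice with minimum $2r$.
\end{thm}

\begin{proof}
Since $|\Xi|\ge4$, at least two of the sets $A_\xi$ are distinct, and hence the minimum is $2r$. By Lemma \ref{eutactic}, it is enough to check that $\bv=\by\otimes\by$ satisfies the hypothesis of Theorem \ref{criterion}.

For an integer $\mu\ge0$, define
$$
J_\mu(t)=\sum_{j\ge0}\lambda_j\lambda_{j+\mu}t^{2j+\mu}\in\z_p[[t]].
$$
By \eqref{split}, we have $\zeta^{\alpha(u)}=\sum_{\mu\in\z}J_{|\mu|}(z)\widetilde u^{\,\mu}$. The sum $\sum_{u\in U}\widetilde u^{\,i}$ equals $(-1)^\ell m$ if $i=\ell m$ for an integer $\ell$, and it is zero if $m\nmid i$. Therefore
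$$
\widehat\by=mF(z),\qquad\text{where } F(t)=\sum_{\ell\in\z}(-1)^\ell J_{|\ell m-r|}(t).
$$
Since $m$ is even, $F(-t)=(-1)^rF(t)$. Since $\sigma_{-1}(z)=-z$, we obtain
$$
\Phi(\by\otimes\by)=(-1)^rm^2F(z)^2.
$$
Write $F(t)^2=\sum_{d\ge r}c_dt^{2d}$ with $c_d\in\z_p$, and fix an integer $d$ with
\begin{equation}\label{range}
r\le d\le r+\frac{p-3}2.
\end{equation}
The terms of $F(z)^2$ which lie in $W\pi^{2d}$ are those with indices $d+i\frac{p-1}2$, $i\ge0$. As $\pi^{p-1}\in p\z_p$, the coordinate of $\Phi(\by\otimes\by)$ at $\pi^{2d}$ is congruent to $(-1)^rm^2\widetilde s^{\,2d}c_d$ modulo $p$. Thus we have to show that $c_d$ is a unit.

By \eqref{m}, we have $F\equiv J_r-J_{m-r}\Mod{t^{m+r}}$ and $2(m-r)\ge m+2r$. Hence
\begin{equation}\label{square}
F^2\equiv J_r^2-2J_rJ_{m-r}\Mod{t^{m+2r}}.
\end{equation}
From \eqref{m} and \eqref{range}, we also have
\begin{equation}\label{small}
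2d<m+2r,\qquad d+r\le p-1,\qquad d+\frac m2-r\le p-1.
\end{equation}
The first inequality shows that $c_d$ can be read from \eqref{square}. If $2d=\mu+\nu+2k$ with $k\ge0$, then the coefficient of $t^{2d}$ in $J_\mu J_\nu$ involves only those $\lambda_i$ with $i\le k+\max(\mu,\nu)$. For the two products in \eqref{square}, this bound is $d$ and $d+\frac m2-r$, respectively. Both are less than $p$, so we may use $\lambda_i=\frac1{i!}$. By Vandermonde's identity,
$$
\sum_{j=0}^k\frac1{j!\,(j+\mu)!\,(k-j)!\,(k-j+\nu)!}=\frac1{(k+\mu)!\,(k+\nu)!}\binom{2k+\mu+\nu}k,
$$
as in the classical formula for a product of two Bessel functions. Consequently,
\begin{equation}\label{cd}
c_d=\frac1{(d!)^2}\binom{2d}{d-r}-\frac2{\left(d-\frac m2+r\right)!\left(d+\frac m2-r\right)!}\binom{2d}{d-\frac m2},
\end{equation}
where the second term is omitted if $2d<m$. The factorials displayed in \eqref{cd} are prime to $p$ by \eqref{small}.

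First, assume that $2d<m$. Then $2d\le p-1$, so $\binom{2d}{d-r}$ is prime to $p$, and $c_d$ is a unit.

Next, assume that $2d\ge p+1$. Since $d+r<p<2d$, the prime $p$ divides $\binom{2d}{d-r}$. On the other hand,
$$
0\le d-\frac m2<p\le d+\frac m2\le2d<2p,
$$
so $p$ does not divide $\binom{2d}{d-m/2}$. Hence $c_d$ is a unit.

The only remaining case is $2d=m=p-1$. By Wilson's theorem, $i!\,(p-1-i)!\equiv(-1)^{i+1}\Mod p$ for $0\le i\le p-1$. Hence $\binom{p-1}{d-r}\equiv(-1)^{d-r}$ and $(d!)^2\equiv(-1)^{d+1}$, and \eqref{cd} gives
$$
c_d\equiv(-1)^{r+1}-2(-1)^{r+1}=(-1)^r\Mod p.
$$
Thus $c_d$ is a unit in all cases, and the theorem follows.
\end{proof}

\begin{rmk}{\rm
Under the congruence $p\equiv\pm1\Mod{2r}$ and our standing assumption $r\le\frac{p-1}2$, Theorem \ref{main1} omits only the case $p=2r+1\ge5$. In this case, the Gauss sum generates the ideal $(1-\zeta)^r$, and multiplication by $\sum_a\big(\frac ap\big)[a]$ is a similarity from the dual of $A_{p-1}$ onto $A_{p-1}^{(r)}$. This dual has only $p$ pairs of minimal vectors. Since $p<\frac{p(p-1)}2$, it is not perfect.}
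\end{rmk}

Theorem \ref{main1} applies to $A_{p-1}^{(2)}$ for every $p\ge7$, to $A_{p-1}^{(3)}$ for every $p\ge11$, and, for every $p$, to the Craig lattice for which $r$ is the integer nearest to $\frac p4$. It also reaches the range of $r$ in which Craig's bound gives the highest density.

\begin{cor}
There are infinitely many extreme Craig lattices $K$ such that
$$
\gamma(K)=(1+o(1))\frac n{e\log n},
$$
where $n$ is the rank of $K$.
\end{cor}

\begin{proof}
Let $k$ be a sufficiently large even integer. By the Siegel--Walfisz theorem, there is a prime $p\equiv1\Mod k$ with $e^{k/2}\le p\le2e^{k/2}$. Put $n=p-1$ and $r=n/k$. Then \eqref{case1} holds, so $K=A_{p-1}^{(r)}$ is extreme and $\gamma(K)=2r\,p^{-(2r-1)/n}$. As $k\to\infty$, we have $2r=(1+o(1))\frac n{\log n}$ and $p^{(2r-1)/n}\to e$.
\end{proof}

\section{Craig lattices of large rank}

In this section, we remove the congruence condition when $p$ is large compared with $r$. Until the end of Lemma \ref{equi}, we assume that $r\ge4$ and $p\ge r^{6r}$, and we put $\theta=r^{-r-3}$.

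We use two estimates over finite fields. The first is Weil's bound (Theorem 5.38 of \cite{ln}): if $\psi$ is a nontrivial complex character of the additive group of $\f_p$ and $h\in\f_p[t]$ has degree $k$ with $1\le k<p$, then
$$
\Big|\sum_{a\in\f_p}\psi(h(a))\Big|\le(k-1)\sqrt p.
$$
The second is the explicit Lang--Weil estimate of Cafure and Matera (Theorem 7.1 of \cite{cm}): if $V$ is an absolutely irreducible affine variety over $\f_p$ of dimension $k>0$ and degree $\delta$, and $p>2(k+1)\delta^2$, then
\begin{equation}\label{LW}
\big||V(\f_p)|-p^k\big|\le(\delta-1)(\delta-2)p^{k-\frac12}+5\delta^{\frac{13}3}p^{k-1}.
\end{equation}

Put $\epsilon_i=1$ for $1\le i\le r$ and $\epsilon_i=-1$ for $r<i\le2r$. Let
$$
Y=\Big\{(a_1,\dots,a_{2r})\in\f_p^{2r}:\sum_{i=1}^{2r}\epsilon_ia_i^j=0\ \text{ for }1\le j\le r-1\Big\},
$$
and let $X$ be the set of points of $Y$ with pairwise distinct coordinates. By Lemma \ref{basic}, each point of $X$ gives a minimal vector $\sum\epsilon_i[a_i]$ of $A_{p-1}^{(r)}$.

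\begin{lem}\label{count}
We have $p^{r+1}\le|Y|\le(1+\theta)p^{r+1}$ and $|Y\setminus X|\le\theta|Y|$. If any four coordinates are assigned four distinct values, then at least $(1-\theta)p^{r-3}$ points of $Y$ have these values in these coordinates.
\end{lem}

\begin{proof}
By the orthogonality of characters,
$$
|Y|=\frac1{p^{r-1}}\sum_h\Big|\sum_{a\in\f_p}\psi(h(a))\Big|^{2r},
$$
where $h$ runs over the polynomials of degree less than $r$ with $h(0)=0$. The zero polynomial contributes $p^{r+1}$. By Weil's bound, the others contribute at most $r^{2r}p^r\le\theta p^{r+1}$ in total.

For a point of $Y$, Newton's identities show that
$$
\prod_{i\le r}(t-a_i)-\prod_{i>r}(t-a_i)
$$
is a constant. One half of the coordinates, together with this constant, determines the other half up to order. At most $r!\,p^r$ points have constant zero. If the constant is nonzero, then two equal coordinates must lie in the same half, and this occurs for at most $2\binom r2r!\,p^r$ points. Hence $|Y\setminus X|\le r^2r!\,p^r\le\theta|Y|$.

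Now assign distinct values to four coordinates. The equations of $Y$ define an algebraic set $Z$ in the space of the remaining $2r-4$ coordinates. Choose an $r$-element subset $D$ of $\f_p$ containing the four values. We obtain a point of $Z(\f_p)$ by letting both $(a_1,\dots,a_r)$ and $(a_{r+1},\dots,a_{2r})$ be orderings of $D$ which respect the assignment. Each element of $D$ occurs twice and is assigned at most once, so it occurs among the remaining coordinates. Therefore the Jacobian matrix $(j\epsilon_ia_i^{j-1})$ with respect to the remaining coordinates has rank $r-1$ at this point.

It follows that exactly one irreducible component $V$ of $Z$ over $\overline{\f}_p$ passes through this point, and that $\dim V=r-3$. By uniqueness, $V$ is stable under the Frobenius map, so it is defined over $\f_p$. By B\'ezout's inequality, its degree is at most $(r-1)!\le r^{r-2}$. Thus \eqref{LW} applies, and
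$$
|V(\f_p)|\ge\big(1-r^{-r-4}-5r^{-r-10}\big)p^{r-3}\ge(1-\theta)p^{r-3},
$$
as required.
\end{proof}

By the {\it distance} between two probability distributions on a finite set, we mean the largest difference between the probabilities that they give to a subset.

\begin{lem}\label{equi}
Let $u,v\in\f_p$ be distinct, and choose a point uniformly at random from the points of $X$ with $(a_1,a_2)=(u,v)$. For $2<i<j\le2r$, the distribution of $(a_i,a_j)$ is within distance $5\theta$ of the uniform distribution on $\f_p^2$.
\end{lem}

\begin{proof}
Let $\nu_X$ and $\nu_Y$ be the distributions of $(a_1,a_2,a_i,a_j)$ for a uniformly random point of $X$ and of $Y$, respectively. Let $\nu$ be the uniform distribution on the quadruples with distinct entries. There are at least $(1-\theta)p^4$ such quadruples. For each such quadruple $w$, Lemma \ref{count} gives
$$
\nu_Y(w)\ge\frac{1-\theta}{1+\theta}\,p^{-4}\ge(1-3\theta)\nu(w).
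$$
Hence $\nu_Y$ is within distance $3\theta$ of $\nu$. Since $|Y\setminus X|\le\theta|Y|$, the distribution $\nu_X$ is within distance $4\theta$ of $\nu$.

Both $\nu_X$ and $\nu$ are invariant under the affine group, which is doubly transitive. So under both of them, $(a_1,a_2)$ is uniform on the pairs with distinct entries. Furthermore, the distance between the two conditional distributions given $(a_1,a_2)=(u,v)$ is independent of $(u,v)$. It therefore equals the distance between $\nu_X$ and $\nu$. Finally, the conditional distribution of $(a_i,a_j)$ under $\nu$ is within distance $\frac5p\le\theta$ of the uniform distribution on $\f_p^2$.
\end{proof}

\begin{thm}\label{main2}
If $p\ge r^{6r}$, then $A_{p-1}^{(r)}$ is an extreme lattice with minimum $2r$.
\end{thm}

\begin{proof}
If $r\le3$, then \eqref{case1} holds and Theorem \ref{main1} applies. Assume that $r\ge4$. By Lemma \ref{count}, the set $X$ is nonempty, so the minimum is $2r$.

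Suppose that a nonzero quadratic form on $\mathbb RI$ vanishes at all minimal vectors. Write it as $\sum_{a,b}f(a,b)x_ax_b$ with a real symmetric function $f$. Subtracting $\frac12(f(a,a)+f(b,b))$ from $f(a,b)$ does not change the form on $\mathbb RI$. Hence we may assume that $f(a,a)=0$ for all $a$, and after scaling, that $\max|f|=1$. Then
\begin{equation}\label{vanish}
\sum_{i<j}\epsilon_i\epsilon_jf(a_i,a_j)=0\qquad\text{for all }(a_1,\dots,a_{2r})\in X.
\end{equation}
Define
$$
g(u)=\frac1p\sum_{v\in\f_p}f(u,v),\qquad\beta=\frac1p\sum_{u\in\f_p}g(u),
$$
and
$$
\Delta(u,v)=f(u,v)-2g(u)-2g(v)-(r-3)\beta.
$$
For $u\ne v$, we average \eqref{vanish} over the points of $X$ with $(a_1,a_2)=(u,v)$. By Lemma \ref{equi}, for $2<i<j$ the average of $f(a_i,a_j)$ differs from $\beta$ by at most $10\theta$. Likewise, for $j>2$ the averages of $f(u,a_j)$ and $f(v,a_j)$ differ from $g(u)$ and $g(v)$ by at most $10\theta$. Since
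$$
\epsilon_1=\epsilon_2=1,\qquad\sum_{j>2}\epsilon_j=-2,\qquad\sum_{2<i<j}\epsilon_i\epsilon_j=3-r,
$$
and \eqref{vanish} has fewer than $2r^2$ terms, we obtain
\begin{equation}\label{Delta}
|\Delta(u,v)|\le20r^2\theta\le\frac1{50}\qquad(u\ne v).
\end{equation}
Also $|\Delta(u,u)|\le r+1$. Averaging $\Delta(u,v)$ over all $v$, we therefore get
$$
|g(u)+(r-1)\beta|\le\frac1{50}+\frac{r+1}p\le\frac1{40}.
$$
Averaging over $u$ gives $|r\beta|\le\frac1{40}$, and hence $|g(u)|\le\frac1{20}$ for every $u$. Now \eqref{Delta} yields
$$
|f(u,v)|\le\frac1{50}+\frac4{20}+\frac1{40}<1\qquad(u\ne v),
$$
which contradicts $\max|f|=1$. Thus $A_{p-1}^{(r)}$ is perfect, and it is extreme by Lemma \ref{eutactic}.
\end{proof}

\end{document}
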